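\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbI}{\mathbb{I}}
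\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfd}{\mathsf{d}}

\begin{document}
\title[Radiating gaseous stars]{Weak solutions for heat-conducting gaseous stars up to the Chandrasekhar mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes-Fourier-Poisson system for a viscous, heat-conducting star in $\R^3$. The pressure is the sum of a degenerate part growing like $\rho^\gamma$, of Boyle's law, and of the radiation pressure, and the viscosity grows linearly with the temperature. We prove that global weak solutions, complying with an entropy and a free energy inequality, exist for large data without symmetry if $\gamma>\frac43$, or if $\gamma=\frac43$ and the mass lies below the Chandrasekhar limit. For the equation of state of white dwarfs the limiting mass is admissible, too. For smaller exponents or larger masses the free energy is unbounded from below.

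In the absence of gravity we obtain existence for all $\gamma>\frac{36}{29}$. The proofs rest on an estimate of the momentum in a negative Sobolev space which tolerates a viscous stress that is not square integrable.
\end{abstract}
\maketitle

\section{\bf Introduction}
\noindent
The large-data existence theory for compressible viscous fluids in three dimensions depends on the growth $\rho^\gamma$ of the pressure at high densities. For barotropic flows, weak solutions were constructed by \textsc{Lions} \cite{Lio98} for $\gamma\geq\frac95$, and by \textsc{Feireisl, Novotn\'y \& Petzeltov\'a} \cite{FNP01} for $\gamma>\frac32$. Below the latter exponent the energy bounds no longer prevent concentrations of the kinetic energy. This threshold has been crossed only very recently, building on \textsc{Serre}'s \emph{compensated integrability} \cite{Ser18}. \textsc{Hong, Peng \& Zhu} \cite{HPZ26} have reached $\gamma>\frac43$ on the torus, and \textsc{Liu \& Zhang} \cite{LZ26} have reached $\gamma>\frac98$ in $\R^3$; see also \cite{DK26}. These global results concern barotropic flows with constant viscosities, for which the viscous stress is square integrable.

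For \emph{heat-conducting} fluids, the theory in \cite{Fei04} requires $\gamma>\frac32$ and restricts the thermal pressure in a way that rules out Boyle's law. The formulation by means of an entropy inequality and a global energy balance allows for Boyle's law, radiation, and unbounded temperature-dependent viscosities. It was developed for self-gravitating stars by \textsc{Ducomet \& Feireisl} \cite{DF04}, and for monatomic gases, with $\gamma=\frac53$, in the monograph \cite{FN17}. We refer to \cite{Pou07} for Lipschitz domains and to \cite{JJN13} for unbounded ones. As far as we know, all the three-dimensional large-data results in this framework need $\gamma>\frac32$ at least.

This leaves out the standard equation of state of a dense star. The electron gas becomes relativistic at high densities, and its pressure grows like $\rho^{4/3}$, cf.\ \cite{Cha39}. The exponent $\frac43$ is also the one at which pressure and gravity balance, which is the origin of the Chandrasekhar limiting mass. Our purpose is to \textbf{establish global existence for the heat-conducting star throughout the range in which its free energy is bounded from below}.

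\subsection{The Navier-Stokes-Fourier-Poisson system}
The density $\rho$, the velocity $u$, and the absolute temperature $\teta$ solve in $(0,\infty)\times\R^3$
\begin{subequations}\label{PDE}
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho,\teta)=\dv\bbS+G\rho\nabla V,\qquad V=|x|^{-1}*\rho,\label{mom}\\
&\partial_t(\rho s)+\dv(\rho s u)-\dv(\kappa(\teta)\nabla\log\teta)=\tfrac1\teta\,\bbS:\nabla u+\kappa(\teta)|\nabla\log\teta|^2.\label{entr}
\end{align}
\end{subequations}
Here $G\geq0$ is the gravitational constant. The viscous stress, the pressure, and the entropy are
\begin{equation}\label{constit}
\begin{gathered}
\bbS=\mu(\teta)\left(\nabla u+\nabla u^\top-\tfrac23\dv u\,\bbI\right)+\eta(\teta)\dv u\,\bbI,\\
p(\rho,\teta)=p_e(\rho)+\rho\teta+\tfrac a3\teta^4,\qquad
\rho s=c_v\rho\log\teta-\rho\log\rho+\tfrac{4a}3\teta^3,
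\end{gathered}
\end{equation}
with constants $a,c_v>0$ and $p_e(\rho)\sim\rho^\gamma$ for large $\rho$. The star has finite mass and is immersed in a background radiation of constant temperature. Units are chosen so that this temperature and the gas constant equal $1$. The associated \emph{free energy} is
\begin{equation}\label{free}
\begin{aligned}
\calF(\rho,\rho u,\teta):=\int_{\R^3}\Big(&\tfrac12\rho|u|^2+W(\rho)+\rho\log\rho+c_v\rho(\teta-1-\log\teta)\\
&+\tfrac a3(\teta-1)^2(3\teta^2+2\teta+1)-\tfrac G2\rho V\Big)\dd x,
\end{aligned}
\end{equation}
where $W(\rho):=\rho\int_1^\rho p_e(z)z^{-2}\dd z$. Up to conserved quantities, $\calF$ is the total energy minus the total entropy.

For $\gamma\leq\frac32$, system \eqref{PDE} presents three obstacles that are absent from \cite{HPZ26,LZ26}.
\begin{description}
\item[\textbf{(1)}] The entropy production controls $\nabla u$ in $L^2$, but $\bbS$ is of the size of $(1+\teta)|\nabla u|$ and is not controlled in $L^2$.
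\item[\textbf{(2)}] For $\gamma=\frac43$ the energy does not bound the force $\rho\nabla V$ in $L^1$, and the gravitational stress has the same scaling as the pressure.
\item[\textbf{(3)}] The energy does not bound the entropy flux $\rho u\log\teta$ in $L^1$ either.
\end{description}

\subsection{The results}
Our main result, \textbf{Theorem \ref{mainth:1}}, provides global solutions of \eqref{PDE} for every $\gamma>\frac43$, and for $\gamma=\frac43$ up to the Chandrasekhar mass. If $G=0$ it applies to all $\gamma>\frac{36}{29}\approx1.241$, hence to the exponents $\frac75$ and $\frac43$ of diatomic and triatomic gases. It relies on \textbf{Theorem \ref{mainth:2}}, which bounds $\rho|u|$ in $L^2(0,T;H^{-\alpha}_\loc)$ for some $\alpha<1$.

That a bound of this kind on the momentum suffices for compactness was discovered, in the barotropic case, in \cite{LZ26}. To prove it, we test the momentum balance, as in \cite{Ser18}, by gradients of convex solutions to a Monge-Amp\`ere equation. We cap their Hessians, an idea due to \cite{HPZ26}. We also integrate the momentum flux along paths in space-time and derive a mixed moment of density and kinetic energy, a strategy found in \cite{DK26}, where the paths are parabolas.

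We use straight lines and average over their velocities. In the region where $\teta$ is moderate, the velocity averaging lemma of \cite{GLPS88} then gains half a derivative for $\bbS$. In the hot region we exploit the fact that the Laplacian of a convex Lipschitz function is a bounded functional on $W^{1,1}$, and that the growth of $\kappa$ places a high power of $\teta$ in that space. This settles \textbf{(1)}. As for \textbf{(2)}, the gravitational stress is absorbed by the pressure, tested against mollifications of the same convex function. Finally, our estimate involves the \emph{modulus} of the momentum, and so it settles \textbf{(3)} as well.

\paragraph{\bf Plan of the paper.} Section \ref{s:2} contains the assumptions, the notion of solution, and the statements. Approximate solutions and their basic bounds are the subject of Section \ref{s:3}. Theorem \ref{mainth:2} is proved in Section \ref{s:4} and Theorem \ref{mainth:1} in Section \ref{s:5}. Three auxiliary lemmas are proved in the Appendix.

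\begin{notation}
We write $B_R$ for the ball of radius $R$ centered at $0$, $\langle x\rangle:=(1+|x|^2)^{1/2}$, and $m:=\rho u$. The mean value of $f$ over the ball of radius $r$ centered at $x$ is $[f]_r(x)$, while $f_\eps$ is a standard mollification in space. Function spaces are over $\R^3$ unless specified, and $\iint$ is the integral over $(0,T)\times\R^3$. We denote by $\calB$ the class of all $b\in C^1([0,\infty))$ that are constant for large arguments. We fix a smooth, concave, nondecreasing $\tau$ with $\tau(z)=z$ on $[0,1]$ and $\tau=2$ on $[3,\infty)$, and set $\tau_n(z):=n\tau(z/n)$. The letters $c,C$ stand for positive constants that may change at each occurrence.
\end{notation}

\section{\bf Main results}\label{s:2}
\subsection{Setup}
\paragraph{\em The degenerate pressure.} We suppose that $p_e\in C^1([0,\infty))\cap C^2((0,\infty))$ and
\begin{equation}\label{hypP}\tag{2.P}
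p_e(0)=0,\qquad p_e'\geq0,\qquad \lim_{z\to\infty}\frac{p_e'(z)}{z^{\gamma-1}}=\gamma p_\infty\in(0,\infty),\qquad\gamma>\frac{36}{29}.
\end{equation}

\paragraph{\em The transport coefficients.} The functions $\mu,\eta,\kappa\in C^2([0,\infty))$ fulfill
\begin{equation}\label{hypT}\tag{2.T}
|\mu'|+|\eta'|\leq C,\qquad\mu(\teta)\geq c(1+\teta),\qquad\eta\geq0,\qquad c(1+\teta^3)\leq\kappa(\teta)\leq C(1+\teta^3).
\end{equation}

\paragraph{\em Cauchy data.} We consider data such that
\begin{equation}\label{hypD}\tag{2.D}
\begin{gathered}
0\leq\rho_0\in L^\gamma,\qquad\langle x\rangle\rho_0\in L^1,\qquad M:=\textstyle\int\rho_0\dd x>0,\\
m_0=\sqrt{\rho_0}\,w_0\ \text{ with }w_0\in L^2\text{ and }w_0=0\text{ on }\{\rho_0=0\},\\
\teta_0>0,\qquad\teta_0-1\in L^2\cap L^4,\qquad\rho_0(\teta_0+|\log\teta_0|)\in L^1,
\end{gathered}
\end{equation}
and we put $\calF_0:=\calF(\rho_0,m_0,\teta_0)$.

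\paragraph{\em Gravity.} Let $C_*$ be the best constant in the Hardy-Littlewood-Sobolev type inequality
\begin{equation}\label{HLS}
\int\rho\,(|x|^{-1}*\rho)\dd x\leq C_*\Big(\int\rho\dd x\Big)^{2/3}\int\rho^{4/3}\dd x\qquad\text{for all }\rho\geq0.
\end{equation}
For $G>0$ and $\gamma=\frac43$, the \emph{Chandrasekhar mass} is $M_*:=(6p_\infty/(GC_*))^{3/2}$, cf.\ \cite{LY87}. We require one of the following:
\begin{equation}\label{hypG}\tag{2.G}
\begin{aligned}
&\text{(a) }G=0;\qquad\text{(b) }G>0,\ \gamma>\tfrac43;\qquad\text{(c) }G>0,\ \gamma=\tfrac43,\ M<M_*;\\
&\text{(d) }G>0,\ \gamma=\tfrac43,\ M=M_*,\ \text{and }p_e(z)\geq p_\infty z^{4/3}-Cz^{2/3}\text{ for }z\geq1.
\end{aligned}
\end{equation}
Since $-\Delta V=4\pi\rho$, the gravitational force can be written in divergence form:
\begin{equation}\label{grav}
G\rho\nabla V=\dv\bbG,\qquad\bbG:=\tfrac G{4\pi}\left(\tfrac12|\nabla V|^2\bbI-\nabla V\otimes\nabla V\right).
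\end{equation}
We shall always understand it in this way. If $\rho\in L^{4/3}$, then $\nabla V\in L^{12/5}$ and $\bbG\in L^{6/5}$.

\subsection{The weak solvability concept}
An equation is said to hold \emph{with an initial datum} if its weak form, including the initial term, is valid for all test functions in $C_c^\infty([0,\infty)\times\R^3)$. The next definition follows \cite{DF04,FN17,JJN13}.

\begin{definition}[Entropic solutions]\label{def}
A triple $(\rho,u,\teta)$ with $\rho\geq0$ and $\teta>0$ a.e.\ is an \emph{entropic solution} to the Cauchy problem for \eqref{PDE} if, for every $T>0$,
\begin{subequations}\label{reg}
\begin{align}
&\langle x\rangle\rho,\ \rho^\gamma,\ \rho|u|^2,\ \rho\teta,\ \rho\log\teta\in L^\infty(0,T;L^1),\qquad\teta-1\in L^\infty(0,T;L^2\cap L^4),\label{reg1}\\
&u\in L^2(0,T;L^6),\qquad\nabla u\in L^2(0,T;L^2),\label{reg2}\\
&\log\teta,\ \teta,\ \teta^{3/2}\in L^2(0,T;H^1_\loc),\label{reg3}
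\end{align}
\end{subequations}
$\rho su\in L^1(0,T;L^1_\loc)$, and the following hold:
\begin{itemize}
\item[-] the \emph{continuity equation} \eqref{mass} with datum $\rho_0$, and its renormalized form
\begin{equation}\label{renorm}
\partial_tb(\rho)+\dv(b(\rho)u)=(b(\rho)-\rho b'(\rho))\dv u\qquad\text{with datum }b(\rho_0),\text{ for all }b\in\calB;
\end{equation}
\item[-] the \emph{momentum balance} \eqref{mom} with datum $m_0$;
\item[-] the \emph{entropy inequality}: there is a Radon measure $\sigma$ on $[0,\infty)\times\R^3$ such that
\begin{equation}\label{entr-ineq}
\partial_t(\rho s)+\dv(\rho su-\kappa(\teta)\nabla\log\teta)=\sigma\geq\tfrac1\teta\,\bbS:\nabla u+\kappa(\teta)|\nabla\log\teta|^2
\end{equation}
with datum $(\rho s)(\rho_0,\teta_0)$;
\item[-] the \emph{free energy inequality}
\begin{equation}\label{free-ineq}
\calF(\rho,\rho u,\teta)(t)+\sigma([0,t]\times\R^3)\leq\calF_0\qquad\text{for a.a. }t>0.
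\end{equation}
\end{itemize}
\end{definition}

\subsection{Existence of entropic solutions}
\begin{maintheorem}\label{mainth:1}
Assume \eqref{hypP}, \eqref{hypT}, \eqref{hypD}, and \eqref{hypG}. Then the Cauchy problem for \eqref{PDE} has an entropic solution on $(0,\infty)\times\R^3$.
\end{maintheorem}

\begin{remark}[On the range of the parameters]
Chandrasekhar's law for white dwarfs is
\[
p_e(\rho)=A_1\int_0^{A_2\rho^{1/3}}\frac{z^4}{\sqrt{1+z^2}}\dd z,\qquad A_1,A_2>0.
\]
It satisfies \eqref{hypP} with $\gamma=\frac43$. It also satisfies the lower bound in (d), because the integrand is at least $z^3-z/2$. For this law, as for $p_e=p_\infty\rho^{4/3}$, Theorem \ref{mainth:1} thus covers all $M\leq M_*$.

Let $G>0$. Along the dilations $\lambda^3\rho(\lambda x)$, as $\lambda\to\infty$, the integrals of $W(\rho)$, $\rho\log\rho$, and $\rho V$ grow like $\lambda^{3(\gamma-1)}$, $\log\lambda$, and $\lambda$. Hence, if $\gamma<\frac43$, or if $\gamma=\frac43$ and $M>M_*$, then $\calF$ is unbounded from below on densities of mass $M$ supported in $B_1$, and \eqref{free-ineq} gives no a priori bound for general data. In this sense \eqref{hypG} cannot be relaxed. By contrast, we do not claim that the exponent $\frac{36}{29}$ for $G=0$ is optimal, cf.\ Remark \ref{rmk:98}.
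\end{remark}

\begin{maintheorem}\label{mainth:2}
Assume \eqref{hypP} and \eqref{hypT}, with $\gamma\geq\frac43$ if $G>0$. There is $\alpha_0=\alpha_0(\gamma)\in(0,1)$ such that every entropic solution satisfies, for all $\alpha\in(\alpha_0,1)$ and $T,R>0$,
\begin{equation}\label{M}
\int_0^T\!\!\int_{B_R}\rho|u|\,|w|\dd x\dd t\leq C\|w\|_{L^2(0,T;H^\alpha)}\qquad\text{for all }w\in L^2(0,T;H^\alpha).
\end{equation}
The constant depends on the solution only through bounds for the norms in \eqref{reg}.
\end{maintheorem}

\section{\bf The approximate problem}\label{s:3}
\subsection{Approximate solutions}
We choose balls $\Omega_j\uparrow\R^3$ and data $(\rho_{0j},u_{0j},\teta_{0j})$, smooth on $\overline\Omega_j$, with $\rho_{0j},\teta_{0j}>0$ and $\int_{\Omega_j}\rho_{0j}=M$. After extension by $(0,0,1)$, we require that
\[
\begin{gathered}
\rho_{0j}\to\rho_0\text{ in }L^\gamma,\qquad\sqrt{\rho_{0j}}\,u_{0j}\to w_0\text{ in }L^2,\qquad\teta_{0j}-\teta_0\to0\text{ in }L^2\cap L^4,\\
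\rho_{0j}\,(\langle x\rangle,\teta_{0j},\log\teta_{0j})\to\rho_0\,(\langle x\rangle,\teta_0,\log\teta_0)\text{ in }L^1.
\end{gathered}
\]
To obtain such data, one truncates $\teta_0$ from above and from below, sets it equal to $1$ outside a large ball, and mollifies it; then one approximates $\rho_0$ and $w_0$. We fix $\Gamma:=\gamma+3$ and pick $\delta_j\downarrow0$ with $\delta_j\int\rho_{0j}^\Gamma\to0$. We replace $p_e(\rho)$ by $p_e(\rho)+\delta_j\rho^\Gamma$ and $\eta(\teta)$ by $\eta(\teta)+\delta_j(1+\teta)$, and impose no-slip and no-flux conditions on $\partial\Omega_j$. The resulting problem falls within the known theory, which we quote in the form needed.

\begin{proposition}[\cite{DF04}; see also \cite{Pou07} for $G=0$]\label{prop:DF}
The modified problem has a solution $(\rho_j,u_j,\teta_j)$ on $(0,j)\times\Omega_j$, with $0\leq\rho_j\in L^\infty(0,j;L^\Gamma(\Omega_j))$, $u_j\in L^2(0,j;H_0^1(\Omega_j))$, and $\log\teta_j,\,\teta_j^{3/2}\in L^2(0,j;H^1(\Omega_j))$, in the following sense. With the above initial data:
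\begin{itemize}
\item[-] \eqref{mass} and \eqref{renorm} hold in $\R^3$ for the zero extensions of $\rho_j$ and $u_j$;
\item[-] \eqref{mom} holds in $\Omega_j$;
\item[-] \eqref{entr-ineq} holds for test functions in $C_c^\infty([0,j)\times\overline\Omega_j)$, with a measure $\sigma_j$ on $[0,j)\times\overline\Omega_j$;
\item[-] for a.a.\ $t$, the total energy
\[
\int_{\Omega_j}\Big(\tfrac12\rho_j|u_j|^2+W(\rho_j)+\tfrac{\delta_j}{\Gamma-1}\rho_j^\Gamma+c_v\rho_j\teta_j+a\teta_j^4-\tfrac G2\rho_jV_j\Big)\dd x
\]
does not exceed its initial value.
\end{itemize}
\end{proposition}

We extend $\teta_j$ by $1$ and write $\bbS_j$, $\bbG_j$, $\rho_js_j$ for the corresponding stresses and entropy. Adding a constant to the pressure does not affect the equations, so we work with
\[
P_j:=1+p(\rho_j,\teta_j)+\delta_j\rho_j^\Gamma\geq c(1+\rho_j^\gamma).
\]
We test the entropy balance by functions of $t$ alone and subtract the result from the energy inequality. Since mass is conserved, this yields
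\begin{equation}\label{free-j}
\calF(\rho_j,m_j,\teta_j)(t)+\tfrac{\delta_j}{\Gamma-1}\int\rho_j^\Gamma(t)\dd x+\sigma_j([0,t]\times\overline\Omega_j)\leq\calF_0+o(1)\qquad\text{for a.a. }t\in(0,j),
\end{equation}
where $o(1)$ does not depend on $t$.

\subsection{A priori estimates}
Local statements are meant for $j$ so large that the cylinder under consideration lies in $[0,j)\times\Omega_j$.

\begin{proposition}\label{prop:aprio}
For every $T>0$, the functions $(\rho_j,u_j,\teta_j)$ are bounded in the spaces listed in \eqref{reg}, and $\sigma_j([0,T]\times\overline\Omega_j)\leq C$. Furthermore, the following sequences are bounded:
\begin{subequations}\label{aprio}
\begin{align}
&\teta_j\text{ in }L^{17/3}(0,T;L^{17/3}_\loc),\qquad\teta_j^{13/3}\text{ in }L^1(0,T;W^{1,1}_\loc),\label{aprio1}\\
&P_j\text{ in }L^\infty(0,T;L^1_\loc),\qquad\bbS_j\text{ in }L^2(0,T;L^{4/3}_\loc),\qquad\bbG_j\text{ in }L^\infty(0,T;L^{6/5}).\label{aprio2}
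\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
We omit the index $j$.

\textbf{First a priori estimate:} By \eqref{hypP}, $W(z)/z^\gamma\to p_\infty/(\gamma-1)$ as $z\to\infty$, and $W(z)\geq-Cz|\log z|$ for $z\leq1$. In each case of \eqref{hypG} we have $W(z)\geq\frac G2C_*M^{2/3}z^{4/3}-Cz$ for $z\geq1$. Therefore
\[
W(z)+z\log z\geq\tfrac G2C_*M^{2/3}z^{4/3}+z\log^+z-C(z+z^{7/8})\qquad\text{for all }z\geq0.
\]
H\"older's inequality gives
\begin{equation}\label{tail}
\int_{|x|\geq R}\rho^{7/8}\dd x\leq C(1+R)^{-1/2}\Big(\int\langle x\rangle\rho\dd x\Big)^{7/8}\qquad\text{for all }R\geq0.
\end{equation}
By \eqref{HLS} and \eqref{free-j}, the kinetic and the two thermal terms in \eqref{free}, together with $\int\rho\log^+\rho$, $\delta\int\rho^\Gamma$, and $\sigma([0,t]\times\overline\Omega)$, are then bounded by $C(1+\int\langle x\rangle\rho(t)\dd x)$. In turn, \eqref{mass} yields
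\[
\int\langle x\rangle\rho(t)\dd x\leq C+\int_0^t\!\!\int\rho(1+|u|^2)\dd x\dd t'.
\]
Gronwall's lemma gives the bound on $\sigma$ and all of \eqref{reg1}, except for the bound on $\rho^\gamma$.

If $G=0$, the latter follows at once from \eqref{free-j}. If $G>0$, we split $\rho$ at a level $n>1$. The left-hand side of \eqref{HLS} is a positive quadratic form, and $\int_{\{\rho>n\}}\rho\leq C/\log n$. Hence
\[
\int\rho V\dd x\leq2C_*M^{5/3}n^{1/3}+C(\log n)^{-2/3}\int\rho^{4/3}\dd x.
\]
For large $n$ the last term is absorbed by $\int W(\rho)$ in \eqref{free-j}, and the bound on $\rho^\gamma$ ensues.

\textbf{Second a priori estimate:} By \eqref{hypT}, the bound on $\sigma$ controls $\nabla u+\nabla u^\top-\frac23\dv u\,\bbI$, $\nabla\log\teta$, $\nabla\teta$, and $\nabla\teta^{3/2}$ in $L^2((0,T)\times\Omega)$. Korn's identity in $H_0^1$ and Sobolev's inequality give \eqref{reg2}. The set $\{|\teta(t)-1|>\frac12\}$ has uniformly bounded measure by \eqref{reg1}. Thus Poincar\'e's inequality on large balls gives \eqref{reg3}.

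\textbf{Third a priori estimate:} On any ball we have $\int\teta^{17/3}\leq\|\teta^{3/2}\|_{L^6}^2\|\teta\|_{L^4}^{8/3}$. Moreover, $\nabla\teta^{13/3}=\frac{26}9\teta^{17/6}\nabla\teta^{3/2}$. This proves \eqref{aprio1}. Finally, \eqref{aprio2} follows from the previous bounds, from \eqref{grav}, and from
\begin{equation}\label{S-growth}
|\bbS|\leq C(1+\teta)|\nabla u|.\qedhere
\end{equation}
\end{proof}

\section{\bf Proof of Theorem \ref{mainth:2}}\label{s:4}
Let $(\rho,u,\teta)$ be either an entropic solution, with $P:=1+p(\rho,\teta)$, or one of the approximate solutions, with $P:=P_j$. We shall only use the continuity equation, the momentum balance, \eqref{S-growth}, the inequality $P\geq c(1+\rho^\gamma)$, and the bounds \eqref{reg} and \eqref{aprio}. For entropic solutions, \eqref{aprio} follows from \eqref{reg} as in the third a priori estimate. Hence the argument will also show that
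\begin{equation}\label{M-unif}
\text{estimate \eqref{M} holds for }(\rho_j,u_j),\text{ uniformly with respect to large }j.
\end{equation}

Fix $T>0$ and $R>1$, and let $\zeta\in C_c^\infty(\R^3;[0,1])$ be equal to $1$ on $B_{R+T+2}$. Constants may depend on $T$, $R$, and $\zeta$. They do not depend on the parameters $K,v,r,\Lambda$ introduced below.

\subsection{Convex test functions in moving frames}
For $K\geq1$ we set
\[
\calC_K:=\{\varphi\in C^{1,1}(\R^3)\,:\ |\nabla\varphi|\leq1,\ \ 0\leq D^2\varphi\leq K\bbI\ \text{ a.e.}\}.
\]
Every $\varphi\in\calC_K$ satisfies $|D^2\varphi|\leq\Delta\varphi\leq3K$ and $[\varphi]_r\in\calC_K$. Integration by parts gives
\begin{equation}\label{trace}
\Delta[\varphi]_r\leq\frac3r,\qquad\int h\,\Delta\varphi\dd x\leq\|\nabla h\|_{L^1}\quad\text{for all compactly supported }h\in W^{1,1}.
\end{equation}
For $v\in B_1$ we write $\varphi^v(t,x):=\varphi(x-vt)$ and define
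\[
\Pi^v:=\rho(u-v)\otimes(u-v)+P\bbI,\qquad X_K(v):=\sup_{\varphi\in\calC_K}\iint\zeta\,\Pi^v:D^2\varphi^v.
\]
The integrand is at least $\zeta P\Delta\varphi^v\geq0$, and $X_K(v)\leq CK$ is finite.

\begin{lemma}\label{l:frames}
For every $\ell>\frac3{13}$ and $K\geq1$ we have $X_K\leq Y_K$ in $B_1$, with $\|Y_K\|_{L^2(B_1)}\leq C_\ell K^\ell$.
\end{lemma}

\begin{proof}
Equations \eqref{mass} and \eqref{mom} imply
\[
(\partial_t+v\cdot\nabla)(\rho(u-v))+\dv\Pi^v=\dv(\bbS+\bbG).
\]
We test by $\psi(t)\zeta\nabla\varphi^v$, where $\psi\in C_c^\infty(0,T)$ increases to $1$ with $\|\psi'\|_{L^1}\leq2$. This is legitimate after mollifying $\varphi$. Now, $(\partial_t+v\cdot\nabla)\nabla\varphi^v=0$, and the terms containing $\psi'$ or $\nabla\zeta$ are bounded because $|\nabla\varphi|\leq1$. Thus
\begin{equation}\label{tested}
\iint\zeta\,\Pi^v:D^2\varphi^v\leq C+I_1+I_2+I_3.
\end{equation}
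Here $I_1$, $I_2$, $I_3$ are the integrals of $D^2\varphi^v$ against $\zeta\bbG$, $\zeta\bbS\mathbf 1_{\{\teta>\lambda\}}$, and $\bbS^\lambda:=\zeta\bbS\mathbf 1_{\{\teta\leq\lambda\}}$, respectively, and $\lambda:=K^{3/13}$.

\emph{Step $1$: the gravitational stress.} Let $G>0$, so that $\rho^{4/3}\leq CP$. Fix $r_0\in(0,1]$, and let sums run over $r=2^{-n}r_0$, $n\geq0$. We have
\[
|\nabla V|\leq Cr_0^{-2}+C\sum r[\rho]_r,\qquad[\rho]_r^2\leq[\rho^{4/3}]_r^{3/2}\leq Cr^{-3/2}[\rho^{4/3}]_r.
\]
Since $\sum r^{1/4}\leq C$, the Cauchy-Schwarz inequality yields
\[
|\nabla V|^2\leq Cr_0^{-4}+C\sum r^{7/4}[\rho]_r^2\leq Cr_0^{-4}+C\sum r^{1/4}[\rho^{4/3}]_r.
\]
We move the average onto the test function. Since $\zeta$ is Lipschitz and $[\varphi]_r\in\calC_K$, by \eqref{trace}
\[
\iint\zeta\,[\rho^{4/3}]_r\,\Delta\varphi^v=\iint\rho^{4/3}[\zeta\Delta\varphi^v]_r\leq\iint\rho^{4/3}(\zeta+Cr)\Delta[\varphi^v]_r\leq C(X_K(v)+1).
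\]
Consequently $I_1\leq Cr_0^{-4}+Cr_0^{1/4}(X_K(v)+1)$. We fix $r_0$, independent of $K$ and $v$, so small that $I_1\leq C+\frac12X_K(v)$.

\emph{Step $2$: the viscous stress in the hot region.} There $|\bbS|\leq C\teta|\nabla u|$ and $\teta^2\leq\lambda^{-7/3}\teta^{13/3}$. Using $\Delta\varphi\leq3K$, then \eqref{trace} with $h=\zeta\teta^{13/3}$, and \eqref{aprio1}, we find
\[
I_2\leq C\|\nabla u\|_{L^2(0,T;L^2)}\Big(K\lambda^{-7/3}\iint\zeta\teta^{13/3}\Delta\varphi^v\Big)^{1/2}\leq C(K\lambda^{-7/3})^{1/2}=CK^{3/13}.
\]

\emph{Step $3$: the viscous stress in the cold region.} We have
\[
I_3=\int\bbF_v:D^2\varphi\dd y,\qquad\bbF_v(y):=\int_0^T\bbS^\lambda(t,y+vt)\dd t.
\]
The spatial Fourier transform of $\bbF_v$ is $\int_0^Te^{itv\cdot\xi}\,\widehat{\bbS^\lambda}(t,\xi)\dd t$, which depends on $v$ only through $v\cdot\xi$. Plancherel's theorem in $t$ therefore gives
\[
\int_{B_1}|\widehat{\bbF_v}(\xi)|^2\dd v\leq\frac C{|\xi|}\int_0^T|\widehat{\bbS^\lambda}(t,\xi)|^2\dd t.
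\]
This is the mechanism of velocity averaging \cite{GLPS88}. It implies
\begin{equation}\label{averaging}
\int_{B_1}\|\bbF_v\|_{\dot H^{1/2}}^2\dd v\leq C\|\bbS^\lambda\|_{L^2(0,T;L^2)}^2\leq C\lambda^2.
\end{equation}
Let $0\leq\chi\in C_c^\infty(\R^3)$ be equal to $1$ on a ball containing the supports of all the $\bbF_v$, and put $\Phi:=\chi\nabla\varphi$. By \eqref{trace}, $\Phi$ is bounded in $L^\infty\cap W^{1,1}$, and its Lipschitz constant is at most $CK$. We estimate the squared $L^2$-norm of $\Phi(\cdot+z)-\Phi$ by the product of its $L^\infty$- and $L^1$-norms, and obtain
\[
\|\Phi\|_{\dot H^{1/2}}^2\leq C\int_{\R^3}\frac{\min\{1,K|z|\}\min\{1,|z|\}}{|z|^4}\dd z\leq C(1+\log K).
\]
Hence $I_3=\int\bbF_v:\nabla\Phi\dd y\leq C(1+\log K)^{1/2}\|\bbF_v\|_{\dot H^{1/2}}$.

Taking the supremum over $\varphi$ in \eqref{tested}, we arrive at
\[
X_K(v)\leq Y_K(v):=CK^{3/13}+C(1+\log K)^{1/2}\|\bbF_v\|_{\dot H^{1/2}}.
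\]
The assertion now follows from \eqref{averaging}.
\end{proof}

\subsection{The kinetic energy of the dense region}
\begin{lemma}\label{l:mixed}
Let $0<\beta<\frac5{29}$. For $r\in(0,1]$ and $\Lambda\geq1$, set $E:=\{(t,x)\in(0,T)\times B_R\,:\ [\rho]_r>\Lambda\}$. Then
\begin{equation}\label{mixed}
\iint\mathbf 1_E\,[\rho|u|^2]_r\leq C_\beta\,r^{\beta-3}\Lambda^{-\gamma-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step $1$: integration along lines.} For $v\in B_1$ we introduce
\[
\bbA_v(y):=\int_0^T[\zeta\Pi^v]_{2r}(t,y+vt)\dd t,\qquad q_v(y):=\int_0^T[\zeta P]_{2r}(t,y+vt)\dd t,\qquad e_v:=\tr\bbA_v.
\]
These functions are continuous and compactly supported, and $\bbA_v\geq q_v\bbI$. For $\varphi\in\calC_K$ we have
\[
\int\bbA_v:D^2\varphi\dd y=\iint\zeta\,\Pi^v:D^2[\varphi^v]_{2r}\leq Y_K(v).
\]
Lemma \ref{l:det} in the Appendix then gives, for every $L>0$,
\begin{equation}\label{CI}
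\int q_v\min\{e_v^{1/2},L\}\dd y\leq Y_K(v)^{3/2}+2Y_K(v)L/K.
\end{equation}

\emph{Step $2$: estimates on a single line.} Set
\[
g_v(y):=\int_0^T\big(\mathbf 1_E\,[\rho|u-v|^2]_r\big)(t,y+vt)\dd t,
\]
and fix $y$ with $g_v(y)>0$. The point $y+vt$ lies in $B_R$ at some time. Hence $\zeta=1$ on the ball of radius $2r$ around it for all $t\in(0,T)$. Since $[\rho|u-v|^2]_r\leq Cr^{-3}$ and $\mathbf 1_E\leq\Lambda^{-\gamma}[\rho^\gamma]_r$, we have at $y$
\begin{equation}\label{two}
g_v\leq8e_v,\qquad g_v\leq Cr^{-3}\Lambda^{-\gamma}q_v.
\end{equation}
We claim that, in addition,
\begin{equation}\label{three}
\Lambda^{\gamma+1}\leq Cr^{-2}q_ve_v.
\end{equation}
Indeed, take a smooth $\omega$ with $\mathbf 1_{B_1}\leq\omega\leq\mathbf 1_{B_2}$, and put $h(t):=r^{-3}\int\omega((x-y-vt)/r)\rho(t,x)\dd x$. With all averages evaluated at $(t,y+vt)$, we have $c[\rho]_r\leq h\leq C[\rho]_{2r}$. By \eqref{mass}, $h$ is Lipschitz and
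\[
|h'|\leq Cr^{-1}[\rho|u-v|]_{2r}\leq Cr^{-1}[\rho]_{2r}^{1/2}[\rho|u-v|^2]_{2r}^{1/2}.
\]
It follows that
\[
\int_0^T\big|(h^{(\gamma+1)/2})'\big|\dd t\leq\frac Cr\int_0^T[\rho^\gamma]_{2r}^{1/2}[\rho|u-v|^2]_{2r}^{1/2}\dd t\leq\frac Cr(q_ve_v)^{1/2}.
\]
Moreover, $\int_0^Th^{(\gamma+1)/2}\dd t\leq\int_0^T(1+h^\gamma)\dd t\leq Cq_v\leq C(q_ve_v)^{1/2}$. Thus $\sup h^{(\gamma+1)/2}\leq Cr^{-1}(q_ve_v)^{1/2}$. As $\sup h\geq c\Lambda$, the claim \eqref{three} follows.

We choose $L:=(\Lambda/r)^{1/4}\geq1$. Combining \eqref{two} and \eqref{three}, we get
\[
g_v\leq Ce_v^{1/4}\,(r^{-3}\Lambda^{-\gamma}q_v)^{3/4}\,(r^{-2}\Lambda^{-\gamma-1}q_ve_v)^{1/4}=Cr^{-3}\Lambda^{-\gamma}L^{-1}q_ve_v^{1/2}.
\]
Together with the second of \eqref{two}, this shows that $g_v\leq Cr^{-3}\Lambda^{-\gamma}L^{-1}q_v\min\{e_v^{1/2},L\}$ everywhere.

\emph{Step $3$: choice of the cap.} We integrate in $y$ and $v$, and observe that $\int_{B_1}|u-v|^2\dd v\geq|B_1||u|^2$. From \eqref{CI} and Lemma \ref{l:frames} we deduce
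\[
\iint\mathbf 1_E\,[\rho|u|^2]_r\leq Cr^{-3}\Lambda^{-\gamma}\big(K^{3\ell/2}L^{-1}+K^{\ell-1}\big).
\]
With $K:=L^{2/(2+\ell)}$, both terms in the parentheses equal $(r/\Lambda)^\beta$, where $\beta=\frac{1-\ell}{2(2+\ell)}$. As $\ell$ ranges over $(\frac3{13},1)$, this number ranges over $(0,\frac5{29})$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{mainth:2}]
Since $\gamma>\frac{36}{29}=\frac32(1-\frac5{29})$, we can fix $\beta\in(0,\frac5{29})$ with $\gamma>\frac32(1-\beta)$. This means that
\[
\alpha_0:=\frac{3-\beta}{2(\gamma+\beta)}<1.
\]
We use $[|m|]_r^2\leq[\rho]_r[\rho|u|^2]_r$, and integrate \eqref{mixed} over $\Lambda\geq\Lambda_0:=r^{-2\alpha_0}$. This gives
\[
\int_0^T\!\!\int_{B_R}[|m|]_r^2\dd x\dd t\leq C\Lambda_0+Cr^{\beta-3}\Lambda_0^{1-\gamma-\beta}\leq Cr^{-2\alpha_0}\qquad\text{for all }r\in(0,1].
\]
Let $\alpha\in(\alpha_0,1)$ and $f:=|m|\mathbf 1_{B_{R-1}}$. The Bessel kernel $\mathcal G_\alpha$ is positive, is bounded by $C|x|^{\alpha-3}$ in $B_1$, and is square integrable outside $B_1$. Hence, with norms in $L^2(0,T;L^2)$,
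\[
\|\mathcal G_\alpha*f\|\leq C+C\sum_{n\geq0}2^{-n\alpha}\|[f]_{2^{-n}}\|\leq C.
\]
Any $w\in L^2(0,T;H^\alpha)$ has the form $\mathcal G_\alpha*\tilde w$, where $\|\tilde w\|$ is the norm of $w$. Tonelli's theorem gives $\iint f|w|\leq\iint(\mathcal G_\alpha*f)|\tilde w|\leq C\|\tilde w\|$. Since $R$ is arbitrary, \eqref{M} and \eqref{M-unif} are proved.
\end{proof}

\begin{remark}\label{rmk:98}
If $\bbS$ is square integrable, Step $2$ in Lemma \ref{l:frames} is not needed and any $\ell>0$ will do. Then $\beta$ can be taken close to $\frac14$, and one recovers the threshold $\gamma>\frac98$ of \cite{LZ26}. The gap between $\frac98$ and $\frac{36}{29}$ in Theorem \ref{mainth:2} is thus due to the unbounded viscosities alone.
\end{remark}

\section{\bf Proof of Theorem \ref{mainth:1}}\label{s:5}
The passage from \eqref{M} to the pressure estimate and to the effective viscous flux identity adapts \cite[Sec.\ 2]{LZ26}, which in turn builds on \cite{Lio98,FNP01}. The temperature is treated along the lines of \cite{DF04,FN17}.

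\subsection{The pressure estimate}
Fix $\alpha\in(\alpha_0,1)$ and $N\geq6$ with $1-3/N\geq\alpha$. Define $N^*$ by $1/N^*=1/2+1/N$, so that $W^{1,N^*}\subset H^\alpha$. We put $\calA:=\nabla\Delta^{-1}$ and $\calR_{ik}:=\partial_i\partial_k\Delta^{-1}$, and sum over repeated indices. We shall use the commutator estimate of \cite{BC67,CM75}:
\begin{equation}\label{comm}
\|[h,\calR_{ik}]f\|_{W^{1,N^*}}\leq C\|h\|_{H^1}\|f\|_{L^N},\qquad[h,\calR_{ik}]f:=h\calR_{ik}f-\calR_{ik}(hf).
\end{equation}

\begin{lemma}\label{l:test}
Let $u\in L^2(0,T;H^1_\loc)$, let $m$ satisfy \eqref{M} with $|m|$ in place of $\rho|u|$, and let $P\in L^1_\loc$ and $\bbT\in L^{6/5}_\loc$. Suppose that $\partial_tm+\dv(m\otimes u+P\bbI-\bbT)=0$ near the support of $\phi\in C_c^\infty((0,T)\times\R^3)$. Let $f\in L^\infty$ and $g\in L^2$ have compact spatial support and solve $\partial_tf+\dv(fu)=g$. Then
\begin{equation}\label{test}
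\begin{aligned}
\iint\phi\,(Pf-\bbT:\calR f)=&-\iint\phi\,m_i\big([u_k,\calR_{ik}]f+\calA_ig\big)\\
&-\iint\big(m\,\partial_t\phi+(m\otimes u+P\bbI-\bbT)\nabla\phi\big)\cdot\calA f.
\end{aligned}
\end{equation}
In the commutator, $u$ is cut off outside a ball containing the spatial supports of $f$ and $\phi$.
\end{lemma}

\begin{proof}
We test by $\phi\calA f_\eps$ and use $\partial_t\calA_if_\eps=-\calR_{ik}(fu_k)_\eps+\calA_ig_\eps$. This gives \eqref{test} for $f_\eps$ and $g_\eps$, with the commutator replaced by
\[
u_k\calR_{ik}f_\eps-\calR_{ik}(fu_k)_\eps=([u_k,\calR_{ik}]f)_\eps+\big(u_k(\calR_{ik}f)_\eps-(u_k\calR_{ik}f)_\eps\big).
\]
Since $\|u(\cdot+z)-u\|_{L^2}\leq|z|\|\nabla u\|_{L^2}$, the last bracket is $O(\eps)$ in $L^2(0,T;L^{N^*})$ and bounded in $L^2(0,T;W^{1,N^*})$. By \eqref{comm}, the whole expression converges to $[u_k,\calR_{ik}]f$ weakly in $L^2(0,T;H^\alpha)$. Also, $\calA g_\eps\to\calA g$ in $L^2(0,T;H^1_\loc)$. By \eqref{M}, we may pass to the limit in the corresponding terms. The others converge because $f_\eps\to f$ and $\calA f_\eps\to\calA f$ boundedly and a.e., while $\calR f_\eps\to\calR f$ in $L^6$.
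\end{proof}

We apply the lemma to the approximate solutions, with $\bbT_j:=\bbS_j+\bbG_j$ and
\begin{equation}\label{fg}
f_j:=\chi b(\rho_j),\qquad g_j:=\chi\,(b(\rho_j)-\rho_jb'(\rho_j))\dv u_j+b(\rho_j)u_j\cdot\nabla\chi.
\end{equation}
Here $b\in\calB$, and $\chi\in C_c^\infty(\R^3)$ equals $1$ on the spatial support of $\phi$.

First let $\phi\geq0$ and $b(z):=\tau_n((1+z)^{1/N})$. Then $f_j$ is bounded in $L^\infty(0,T;L^N)$ and $g_j$ in $L^2(0,T;L^{N^*})$, uniformly in $j$ and $n$. Hence $\calA f_j$ is uniformly bounded, $\calR f_j$ is bounded in $L^\infty(0,T;L^6)$, and $\calA g_j$ is bounded in $L^2(0,T;W^{1,N^*}_\loc)$. By \eqref{M-unif}, \eqref{comm}, and Proposition \ref{prop:aprio}, identity \eqref{test} gives $\iint\phi P_jf_j\leq C$. Letting $n\to\infty$, we conclude that
\begin{equation}\label{pressure}
\iint\phi\,P_j\,\rho_j^{1/N}\leq C_\phi.
\end{equation}
So, on compact subsets of $(0,\infty)\times\R^3$, the functions $p_e(\rho_j)$ are equi-integrable and $\delta_j\rho_j^\Gamma\to0$ in $L^1$.

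\subsection{Passage to the limit}
All convergences below hold along a diagonal subsequence, for every $T>0$.

\smallskip
\noindent\emph{Step $0$: compactness.} By Proposition \ref{prop:aprio} and \eqref{mass} we may suppose that $\rho_j\to\rho$ in $C_{\mathrm{weak}}([0,T];L^\gamma)$, that $u_j\weakto u$ and $\teta_j\weakto\teta$ in $L^2(0,T;H^1_\loc)$, and that $m_j\to m$ weakly$^*$ in $L^\infty(0,T;L^{2\gamma/(\gamma+1)})$. We may also suppose that $(\rho_j,\teta_j,\dv u_j)$ generates a Young measure. At each point $(t,x)$ we regard it as the law of a random vector $(\sfr,\Theta,\sfd)$, and we write $\bbE$, $\Cov$, $\Var$ accordingly. Its mean is $(\rho,\teta,\dv u)$. Moreover, $\Theta>0$ almost surely by the bound on $\log\teta_j$, and $\iint\bbE\sfd^2<\infty$.

For $b\in\calB$, Lemma \ref{l:product} and \eqref{renorm} give $b(\rho_j)u_j\weakto\bbE b(\sfr)\,u$. Hence
\begin{equation}\label{mean-renorm}
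\partial_t\bbE b(\sfr)+\dv(\bbE b(\sfr)\,u)=\bbE\big[(b(\sfr)-\sfr b'(\sfr))\sfd\big]\qquad\text{with datum }b(\rho_0).
\end{equation}
We have $\int(\rho_j-\tau_n(\rho_j))|u_j|\dd x\leq Cn^{(1-\gamma)/2}$ and $\bbE\tau_n(\sfr)\uparrow\rho$. It follows that $m=\rho u$, so \eqref{mass} holds with datum $\rho_0$.

Let $\chi\in C_c^\infty(\R^3)$. By \eqref{M-unif}, $\chi m_j$ is bounded in $L^2(0,T;H^{-\alpha'})$ for $\alpha_0<\alpha'<\alpha$. By the momentum balance, its time derivative is bounded in $L^2(0,T;H^{-3})$. The Aubin-Lions lemma yields $\chi m_j\to\chi m$ in $L^2(0,T;H^{-\alpha})$. The limit satisfies \eqref{M} by lower semicontinuity, so its duality pairings with $L^2(0,T;H^\alpha)$ are Lebesgue integrals. Therefore
\begin{equation}\label{star}
w_j\weakto w\text{ in }L^2(0,T;H^\alpha_\loc)\quad\Longrightarrow\quad\iint\phi\,m_jw_j\to\iint\phi\,mw\quad\text{for all }\phi\in C_c^\infty([0,T)\times\R^3).
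\end{equation}

\smallskip
\noindent\emph{Step $1$: strong convergence of the temperature.} We apply Lemma \ref{l:product} to $b(\rho_j)$ and $h(\teta_j)$, with $b\in\calB$ and $h$ bounded and Lipschitz. It shows that $\sfr$ and $\Theta$ are independent.

Since $\gamma>\frac65$ and $\log\teta_j$ is bounded in $L^2(0,T;L^6_\loc)$, the entropies $\rho_js_j$ are locally bounded in $L^q$ for some $q>1$. The entropy fluxes are bounded in $L^1(0,T;L^1_\loc)$. For $m_j\log\teta_j$ this follows from \eqref{M-unif}, and for the other terms from Proposition \ref{prop:aprio}. Thus Lemma \ref{l:product} also applies to $\rho_js_j$ and $h(\teta_j)$, with $h(z):=z/(1+z)$. By independence, it gives
\[
c_v\rho\Cov(\log\Theta,h(\Theta))+\tfrac{4a}3\Cov(\Theta^3,h(\Theta))=0.
\]
Both terms are nonnegative, and the second vanishes only if $\Theta$ is deterministic. So $\teta_j\to\teta$ a.e.\ and locally in $L^q$ for every $q<\frac{17}3$. Also, $\log\teta_j\weakto\log\teta$ in $L^2(0,T;H^1_\loc)$.

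\smallskip
\noindent\emph{Step $2$: the momentum balance with averaged pressure.} By \eqref{star}, $m_j\otimes u_j\to m\otimes u$ in the sense of distributions. By Step $1$, $\bbS_j\weakto\bbS$, given by \eqref{constit}. The map $\rho\mapsto\nabla V$ is compact from $L^{4/3}$ to $L^2_\loc$. Hence $\bbG_j\to\bbG$ locally in $L^q$ for every $q<\frac65$.

The functions $\rho_j\teta_j$ and $\teta_j^4$ are locally bounded in $L^q$ for some $q>1$. Together with \eqref{pressure}, this gives $P_j\weakto\overline P:=1+\bbE p(\sfr,\teta)$ in $L^1_\loc((0,\infty)\times\R^3)$. By \eqref{aprio2}, the pressure does not concentrate at $t=0$. We conclude that \eqref{mom} holds with datum $m_0$ and with $\overline P$ in place of $p(\rho,\teta)$.

\smallskip
\noindent\emph{Step $3$: the effective viscous flux.} Fix $b\in\calB$, and let $f$ and $g$ be the weak limits of the functions in \eqref{fg}. They solve $\partial_tf+\dv(fu)=g$, and $f_j\to f$ in $C_{\mathrm{weak}}([0,T];L^N)$. Consequently $\calA f_j\to\calA f$ locally uniformly, while $f_j\to f$ and $\calR f_j\to\calR f$ in $L^2(0,T;H^{-1}_\loc)$. So the products of $u_j$ with $f_j$ and with $\calR f_j$ converge weakly to the products of the limits.

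By \eqref{comm}, the commutators in \eqref{test} converge weakly in $L^2(0,T;H^\alpha)$ to the commutator of the limits. Also, $\calA g_j\weakto\calA g$ in $L^2(0,T;H^1_\loc)$. By \eqref{star} and Step $2$, the right-hand side of \eqref{test} converges to the same expression for the limit fields. Lemma \ref{l:test} applies to the latter too, so that
\begin{equation}\label{flux0}
\lim_{j\to\infty}\iint\phi\,(P_jf_j-\bbS_j:\calR f_j)=\iint\phi\,(\overline Pf-\bbS:\calR f).
\end{equation}
Here the gravitational terms have canceled by the strong convergence of $\bbG_j$. With $\nu:=\frac43\mu+\eta$ we have
\[
\bbS_j:\calR f_j=2\mu(\teta_j)\big(\nabla u_j:\calR f_j-f_j\dv u_j\big)+\big(\nu(\teta_j)+\delta_j(1+\teta_j)\big)f_j\dv u_j.
\]
The first bracket is locally bounded in $L^{3/2}$ and equals $\dv((\calR f_j)u_j-f_ju_j)$. Hence it converges weakly to $\nabla u:\calR f-f\dv u$. The coefficients converge strongly, locally in $L^3$. Thus \eqref{flux0} becomes
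\begin{equation}\label{flux}
\Cov\big(p(\sfr,\teta),b(\sfr)\big)=\nu(\teta)\Cov\big(\sfd,b(\sfr)\big)\qquad\text{a.e., for every }b\in\calB.
\end{equation}

\smallskip
\noindent\emph{Step $4$: the variance of the density.} We show that
\begin{equation}\label{variance}
\iint\Var\sfr<\infty;
\end{equation}
for barotropic flows, bounds of this type appear in \cite{LZ26,Yu26}. By \eqref{hypP} there is $z_0$ such that $\partial_\rho p(z,\teta)\geq c(1+\teta)$ for $z\geq z_0$, and $\partial_\rho p\geq0$ everywhere. Take $b_0\in C^1$ with $0\leq b_0'\leq1$, $b_0=0$ on $[0,z_0]$, and $b_0'=1$ on $[z_0+1,\infty)$. For $b:=\tau_n\circ b_0$, the function $p(\cdot,\teta)-c(1+\teta)b$ is nondecreasing. Hence \eqref{flux} and $\nu(\teta)\leq C(1+\teta)$ give
\[
c(1+\teta)\Var b(\sfr)\leq C(1+\teta)(\bbE\sfd^2)^{1/2}(\Var b(\sfr))^{1/2}.
\]
The factor $1+\teta$ cancels, and Fatou's lemma yields $\Var b_0(\sfr)\leq C\bbE\sfd^2$. Since $(z-b_0(z))^2\leq(z_0+1)z$, we obtain $\Var\sfr\leq C(\bbE\sfd^2+\rho)$, whence \eqref{variance}.

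\smallskip
\noindent\emph{Step $5$: the renormalized equation \eqref{renorm}.} Put $\bar\tau_n:=\bbE\tau_n(\sfr)$, and let $\bar g_n$ be the right-hand side of \eqref{mean-renorm} for $b=\tau_n$. We extend $(\bar\tau_n,u,\bar g_n)$ to $t<0$ by $(\tau_n(\rho_0),0,0)$. As $\bar\tau_n$ is bounded, the regularization lemma of \cite{DL89} gives, for all $b\in\calB$,
\[
\partial_tb(\bar\tau_n)+\dv(b(\bar\tau_n)u)=(b(\bar\tau_n)-\bar\tau_nb'(\bar\tau_n))\dv u+b'(\bar\tau_n)\bar g_n.
\]
Since $\bar\tau_n\to\rho$ a.e., it suffices to show that the last term tends to $0$ in $L^1$.

Suppose that $b'=0$ on $[z_1,\infty)$, and let $n\geq2z_1$. Put $Z:=|\sfr-\rho|+\bbE|\sfr-\rho|$, so that $|\tau_n(\sfr)-\bar\tau_n|\leq Z$ and $\bbE Z^2\leq4\Var\sfr$. At points where $\bar\tau_n\leq z_1$ we have
\[
0\leq\tau_n(\sfr)-\sfr\tau_n'(\sfr)\leq\tau_n(\sfr)\mathbf 1_{\{\sfr>n\}}\leq2Z\,\mathbf 1_{\{\sfr>n\}}.
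\]
Therefore $|b'(\bar\tau_n)\bar g_n|\leq C(\bbE[Z^2\mathbf 1_{\{\sfr>n\}}])^{1/2}(\bbE\sfd^2)^{1/2}$. This tends to $0$ in $L^1$ by \eqref{variance} and dominated convergence.

\smallskip
\noindent\emph{Step $6$: strong convergence of the density.} Choose $\omega_k\in C_c((0,\infty))$ with $0\leq\omega_k\uparrow1$. Define the convex function $L_k$ by $L_k(0)=L_k'(0)=0$ and $L_k''(z)=\omega_k(z)/z$. Then $L_k$ is the sum of a linear function and an element of $\calB$, and
\[
h_k(z):=zL_k'(z)-L_k(z)=\int_0^z\omega_k
\]
is nondecreasing, $1$-Lipschitz, and belongs to $\calB$. The function $D_k:=\bbE L_k(\sfr)-L_k(\rho)$ satisfies $0\leq D_k\leq C_k\rho$. By Jensen's inequality, it is nondecreasing in $k$. Subtracting \eqref{renorm} from \eqref{mean-renorm}, we get
\[
\partial_tD_k+\dv(D_ku)=-\Cov(\sfd,h_k(\sfr))+\big(h_k(\rho)-\bbE h_k(\sfr)\big)\dv u\qquad\text{with datum }0.
\]
The covariance is nonnegative by \eqref{flux}, and $D_ku$ is integrable. Hence, for a.a.\ $t\in(0,T)$,
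\[
\int D_k(t)\dd x\leq\|h_k(\rho)-\bbE h_k(\sfr)\|_{L^2(0,T;L^2)}\|\dv u\|_{L^2(0,T;L^2)}.
\]
Now $h_k(\rho)-\bbE h_k(\sfr)\to0$ a.e., and its square is at most $\Var\sfr$. By \eqref{variance}, the right-hand side tends to $0$. By monotonicity in $k$, all the $D_k$ vanish. If $\sfr$ were not deterministic at some point, then $\rho>0$ there, and $L_k$ would be strictly convex near $\rho$ for large $k$, so that $D_k>0$. We conclude that $\sfr=\rho$.

Thus $\rho_j\to\rho$ a.e.\ and, by \eqref{reg1}, in $L^1((0,T)\times\R^3)$. In particular $\overline P=1+p(\rho,\teta)$, and the momentum balance \eqref{mom} is established.

\smallskip
\noindent\emph{Step $7$: the entropy inequality \eqref{entr-ineq}.} We have $\rho_js_j\to\rho s$ locally in $L^1$, and the same holds for the initial entropies. The fluxes converge in the sense of distributions up to $t=0$. For $m_j\log\teta_j$ this is \eqref{star}, and for $\teta_j^3u_j$ it follows from the strong convergence of $\teta_j^3$ in $L^2(0,T;L^{6/5}_\loc)$. The other two terms are
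\[
(\sqrt{\rho_j}\log\rho_j)(\sqrt{\rho_j}\,u_j)\qquad\text{and}\qquad\sqrt{\kappa(\teta_j)}\,\big(\sqrt{\kappa(\teta_j)}\nabla\log\teta_j\big).
\]
In both, the first factor converges strongly and the second weakly, locally in $L^2$, to the expected limits. The measures $\sigma_j$ converge vaguely on $[0,\infty)\times\R^3$ to some $\sigma$. The right-hand side of \eqref{entr} is a nonnegative quadratic form in $(\nabla u,\nabla\log\teta)$ with coefficients continuous in $\teta>0$. Egorov's theorem and weak lower semicontinuity then give the lower bound on $\sigma$.

\smallskip
\noindent\emph{Step $8$: the free energy inequality \eqref{free-ineq}.} We multiply \eqref{free-j} by $0\leq\psi\in C_c((0,\infty))$ and integrate in time. The kinetic term and the term with $\sigma_j$ are weakly lower semicontinuous. Fatou's lemma applies to the thermal terms, and to $W(\rho_j)+\rho_j\log\rho_j+C\rho_j^{7/8}$, which is nonnegative for large $C$. The integrals of $\rho_j^{7/8}$ converge thanks to \eqref{tail}. If $G>0$, then $\rho_j\to\rho$ in $L^2(0,T;L^{6/5})$ by interpolation, so the gravitational energies converge. As $\psi$ is arbitrary, \eqref{free-ineq} follows.

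Properties \eqref{reg} are inherited from Proposition \ref{prop:aprio}. Together with \eqref{M}, they give $\rho su\in L^1(0,T;L^1_\loc)$. The proof of Theorem \ref{mainth:1} is complete.\qed

\appendix
\section{Auxiliary results}
We first construct convex potentials with capped Hessian. A periodic counterpart of the following lemma was obtained in \cite{HPZ26} by barycentric optimal transport. We argue by a fixed point.

\begin{lemma}\label{l:cap}
Let $f\in C(\R^3)\cap L^1$ be positive, $K\geq1$, and $R>0$. There exists $\varphi\in\calC_K$ such that, at almost every point of $B_R$,
\[
\Delta\varphi\geq\frac K2\qquad\text{or}\qquad\det D^2\varphi\geq\frac f{2\|f\|_{L^1}}.
\]
\end{lemma}

\begin{proof}
Let $U:=B_{R+2}$, and let $\mathcal T$ be the set of the gradients of convex $1$-Lipschitz functions on $U$. It is a convex compact subset of $L^1(U;\R^3)$. For $F\in\mathcal T$, let $f_F$ be the probability density on $U$ proportional to $f(y+F(y)/K)$. By \cite{Bre91,McC95}, exactly one element $\mathcal S(F)\in\mathcal T$ pushes $f_F$ forward to the uniform probability measure on $B_1$. If $F_n\to F$, then $f_{F_n}\to f_F$ in $L^1(U)$, and by uniqueness every limit point of $\mathcal S(F_n)$ equals $\mathcal S(F)$. So $\mathcal S$ is continuous, and Schauder's theorem provides a fixed point $\nabla\psi$.

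We extend $\psi$ to a convex $1$-Lipschitz function on $\R^3$. By Alexandrov's theorem and the Jacobian equation from \cite{McC97}, outside a null set $U_0\subset U$ the subdifferential $\partial\psi$ is single-valued and differentiable, and
\[
\det D^2\psi(y)=\frac{|B_1|}{c_f}f\big(y+\tfrac1K\nabla\psi(y)\big),\qquad c_f:=\int_Uf\big(y+\tfrac1K\nabla\psi(y)\big)\dd y.
\]
Consider the Moreau envelope $\varphi(x):=\min_y\{\psi(y)+\frac K2|x-y|^2\}$, which belongs to $\calC_K$. The minimizer $J(x)=x-\nabla\varphi(x)/K$ is a $1$-Lipschitz function of $x$. It satisfies $\nabla\varphi(x)\in\partial\psi(J(x))$, and $J(y+\nabla\psi(y)/K)=y$ for $y\in U\setminus U_0$. The area formula yields $c_f\leq\int f\det DJ\dd x\leq\|f\|_{L^1}$.

Let $E$ be the set of points of $B_R$ at which $\nabla\varphi$ is differentiable and $\Delta\varphi<K/2$. On $E$ we have $\det DJ\geq\frac18$ and $J\in U$. By the area formula, $E\cap J^{-1}(U_0)$ is a null set. At every other $x\in E$, setting $y:=J(x)$, we have $x=y+\nabla\psi(y)/K$ and $D^2\varphi(x)=D^2\psi(y)DJ(x)$. Hence $\det D^2\varphi(x)\geq|B_1|f(x)/(8\|f\|_{L^1})$, and $|B_1|>4$.
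\end{proof}

\begin{lemma}\label{l:det}
Let $\bbA$ be a field of symmetric matrices and $q\geq0$ a function on $\R^3$, both continuous and compactly supported, with $\bbA\geq q\bbI$. Suppose that $\int\bbA:D^2\varphi\dd x\leq X$ for all $\varphi\in\calC_K$. Then, for every $L>0$,
\[
\int q\min\{(\tr\bbA)^{1/2},L\}\dd x\leq X^{3/2}+2XL/K.
\]
\end{lemma}

\begin{proof}
Put $w:=\min\{(\tr\bbA)^{1/2},L\}$ and $D:=\int qw\dd x$, which we may assume positive. We apply Lemma \ref{l:cap}, on a ball containing the supports, to the sum $f$ of $qw/D$ and a Gaussian of unit mass. Where $\Delta\varphi\geq K/2$, we have $\bbA:D^2\varphi\geq qK/2\geq qwK/(2L)$. At almost all other points of the ball, $\det D^2\varphi\geq qw/(4D)$. Moreover $\det\bbA\geq\frac13q^2\tr\bbA\geq\frac13q^2w^2$. At these points the arithmetic-geometric mean inequality gives
\[
\bbA:D^2\varphi\geq3(\det\bbA\,\det D^2\varphi)^{1/3}\geq qwD^{-1/3}.
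\]
Integrating, we obtain $X\geq\min\{DK/(2L),D^{2/3}\}$, which implies the assertion.
\end{proof}

The last lemma is a variant of \cite[Lemma 5.1]{Lio98}.

\begin{lemma}\label{l:product}
Let $Q$ be a bounded open cylinder in space-time, and let $q_1,q_2\in(1,\infty)$ satisfy $1/q_1+1/q_2<1$. Let $f_j\weakto f$ in $L^{q_1}(Q)$ and $w_j\weakto w$ in $L^{q_2}(Q)$. Suppose that $\nabla w_j$ is bounded in $L^1(Q)$, and that $\partial_tf_j=\dv F_j+g_j$ with $F_j$ bounded in $L^1(Q)$ and $g_j$ bounded as measures. Then $f_jw_j\to fw$ in the sense of distributions.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(Q)$ and small $\eps$ we write
\[
\int_Qf_jw_j\phi=\int_Qf_j\big(w_j\phi-(w_j\phi)_\eps\big)+\int_Q(f_j)_\eps w_j\phi.
\]
The bracket is $O(\eps)$ in $L^1$ and bounded in $L^{q_2}$. Hence it tends to $0$ in $L^{q_1'}$ as $\eps\to0$, uniformly in $j$. For fixed $\eps$, the functions $(f_j)_\eps$ are bounded in $\mathrm{BV}\cap L^{q_1}$ near the support of $\phi$, so they converge there to $f_\eps$ strongly in $L^{q_2'}$. It remains to let $j\to\infty$ and then $\eps\to0$.
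\end{proof}

\begin{thebibliography}{GLPS88}
\bibitem[BC67]{BC67} B.~Baj\v{s}anski and R.~Coifman. On singular integrals. \emph{Proc. Sympos. Pure Math.}, 10:1--17, 1967.
\bibitem[Bre91]{Bre91} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.
\bibitem[Cha39]{Cha39} S.~Chandrasekhar. \emph{An Introduction to the Study of Stellar Structure}. University of Chicago Press, 1939.
\bibitem[CM75]{CM75} R.~Coifman and Y.~Meyer. On commutators of singular integrals and bilinear singular integrals. \emph{Trans. Amer. Math. Soc.}, 212:315--331, 1975.
\bibitem[DF04]{DF04} B.~Ducomet and E.~Feireisl. On the dynamics of gaseous stars. \emph{Arch. Ration. Mech. Anal.}, 174:221--266, 2004.
\bibitem[DK26]{DK26} T.~D. Do and D.~Q. Khai. Nonuniqueness for the barotropic Navier-Stokes and Navier-Stokes-Fourier systems. arXiv:2612.50661, 2026.
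\bibitem[DL89]{DL89} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.
\bibitem[Fei04]{Fei04} E.~Feireisl. \emph{Dynamics of Viscous Compressible Fluids}. Oxford University Press, 2004.
\bibitem[FN17]{FN17} E.~Feireisl and A.~Novotn\'y. \emph{Singular Limits in Thermodynamics of Viscous Fluids}. Birkh\"auser, second edition, 2017.
\bibitem[FNP01]{FNP01} E.~Feireisl, A.~Novotn\'y, and H.~Petzeltov\'a. On the existence of globally defined weak solutions to the Navier-Stokes equations. \emph{J. Math. Fluid Mech.}, 3:358--392, 2001.
\bibitem[GLPS88]{GLPS88} F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.}, 76:110--125, 1988.
\bibitem[HPZ26]{HPZ26} G.~Hong, H.~Peng, and C.~Zhu. Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier-Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843, 2026.
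\bibitem[JJN13]{JJN13} D.~Jessl\'e, B.~J. Jin, and A.~Novotn\'y. Navier-Stokes-Fourier system on unbounded domains: weak solutions, relative entropies, weak-strong uniqueness. \emph{SIAM J. Math. Anal.}, 45:1907--1951, 2013.
\bibitem[Lio98]{Lio98} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics. Vol. 2: Compressible Models}. Oxford University Press, 1998.
\bibitem[LY87]{LY87} E.~H. Lieb and H.-T. Yau. The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics. \emph{Comm. Math. Phys.}, 112:147--174, 1987.
\bibitem[LZ26]{LZ26} Y.~Liu and P.~Zhang. Compactness from fractional momentum bounds and weak solutions of the compressible Navier-Stokes equations. arXiv:2611.27830, 2026.
\bibitem[McC95]{McC95} R.~J. McCann. Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.}, 80:309--323, 1995.
\bibitem[McC97]{McC97} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 128:153--179, 1997.
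\bibitem[Pou07]{Pou07} L.~Poul. Existence of weak solutions to the Navier-Stokes-Fourier system on Lipschitz domains. \emph{Discrete Contin. Dyn. Syst.}, Suppl.:834--843, 2007.
\bibitem[Ser18]{Ser18} D.~Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1209--1234, 2018.
\bibitem[Yu26]{Yu26} C.~Yu. Endpoint compactness and finite-energy weak solutions for the 2D isothermal compressible Navier-Stokes. arXiv:2610.12387, 2026.
\end{thebibliography}
\end{document}
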